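\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\OO{{\mathcal O}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\rhobar{{\overline{\rho}}}
\def\pibar{{\overline{\pi}}}
\def\ombar{{\overline{\omega}}}
\def\etabar{{\overline{\eta}}}
\def\unif{\varpi}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\sss}{\mathrm{ss}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The modified mod $p$ correspondence and the punctured plane]
{The modified mod $p$ local Langlands correspondence for $\GL_2$ via the punctured plane}
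\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F70 (Primary), 22E50 (Secondary)}

\maketitle

We give a short proof of Helm's description~\cite{helm} of the modified mod $p$ local
Langlands correspondence for $\GL_2$ over an $\ell$-adic field whose residue field has order
$\pm 1$ modulo $p$. A single argument treats both congruences, and it also applies to $p=2$.

\section{Introduction}

Fix distinct primes $p$ and $\ell$, a finite field $k$ of characteristic $p$, and a finite
extension $F$ of $\QQ_\ell$ with residue field $\FF_q$. Put $G=\GL_2(F)$. Emerton and
Helm~\cite{EH} attach a smooth representation $\pibar(\rhobar)$ of $G$ to each continuous
$\rhobar:G_F\to\GL_2(k)$. For $F=\QQ_\ell$ these representations occur as local factors in the
mod $p$ cohomology of modular curves~\cite{emerton}.

Write $\omega$ for the $p$-adic cyclotomic character and $\ombar$ for its reduction. For odd $p$,
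section 5.2 of~\cite{EH} determines $\pibar(\rhobar)$ except when $q\equiv\pm1$ mod $p$ and
$\rhobar^{\sss}$ is a twist of $1\oplus\ombar$. Helm settled these two cases in~\cite{helm},
Theorems 2.3 and 4.8, and reports that Emerton obtained the case $q\equiv-1$ independently.
This note gives a simpler proof of both theorems.

We first recall how $\pibar(\rhobar)$ is defined. A smooth representation of $G$ of finite length is
{\em essentially AIG} if its socle is absolutely irreducible and generic, and the quotient by the
socle has no generic constituent. This property passes to nonzero subrepresentations. A nonzero map
between two such representations is injective, and is unique up to a scalar (\cite{EH}, section 3.2).

Let $K$ be a finite extension of $\QQ_p$, with integers $\OO$, uniformizer $\unif$ and residue field $k'$.
The generic local Langlands correspondence of Breuil and Schneider~\cite{BS}, which we spell out in
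section 3, sends a continuous $\rho:G_F\to\GL_2(\OO)$ to a representation $\pi(\rho)$ of $G$ over $K$.
Up to homothety, exactly one $G$-stable lattice in $\pi(\rho)$ has essentially AIG reduction
(\cite{EH}, Proposition 3.3.2). We call that reduction $R(\rho)$.

\begin{thm}[\cite{EH}, Theorem 5.1.5] \label{thm:EH}
For each $\rhobar$ there is a smooth representation $\pibar(\rhobar)$ of finite length over $k$, unique up to
isomorphism, such that:
\begin{enumerate}
\item $\pibar(\rhobar)$ is essentially AIG;
\item $R(\rho)$ embeds in $\pibar(\rhobar)\otimes_k k'$ for every $\OO$ with $k'\supseteq k$ and every lift
$\rho:G_F\to\GL_2(\OO)$ of $\rhobar\otimes_k k'$;
\item $\pibar(\rhobar)$ embeds in every representation that has properties (1) and (2).
\end{enumerate}
\end{thm}

Helm treats the two congruences separately. For each he computes the largest essentially AIG
representation with the relevant socle (its {\em envelope}), and sorts the lifts of $\rhobar$ into four types.
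When $q\equiv1$ he identifies $R(\rho)$ through its Jacquet module. This requires a study of lattices in
sums of characters, and a separate argument with Iwahori-fixed vectors when the two characters coincide.

We write down the lattice instead. Up to twist, every noncuspidal $\pi(\rho)$ is a space of homogeneous
functions on $F^2\setminus\{0\}$, taken modulo constants. For the lifts in question, the right lattice consists of the
functions that are {\em integral up to an additive constant}. Their reductions satisfy
$f(tv)=f(v)+\sigma(t)$ for a homomorphism $\sigma:F^\times\to k'$, and local Tate duality says which $\sigma$ occur.
The result (Theorem~\ref{thm:main}) is that if $q\equiv\pm1$ mod $p$ and $\rhobar$ is the extension of $1$ by
$\ombar$ with class $c$, then
$$\pibar(\rhobar)\cong
\{f: f(tv)=f(v)+\sigma(t)\text{ for some $\sigma$ with }\sigma\cup c=0\}/\text{constants}.$$
All reducible lifts are handled by one computation. The envelope, which is an intermediate step in~\cite{helm},
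is neither used nor computed. The formula also holds for $p=2$, a case excluded in~\cite{helm} and in the
account of it in the survey~\cite{vigsurvey}.

The ingredients have antecedents in the theory of $\mathcal L$-invariants, where $\ell=p$. The extension of the
trivial representation by the Steinberg representation attached to a homomorphism $\sigma$ is due to
Breuil~\cite{breuil} and Spie{\ss}~\cite{spiess}, and Gehrmann~\cite{gehrmann} studies a universal version.
Gehrmann and Rosso~\cite{GR} relate these extensions to deformations of principal series.
Lemma~\ref{lem:tate} is an analogue of the duality argument of Greenberg and Stevens~\cite{GS}.
From~\cite{helm} we take the invariant $\sigma_\chi$, written there as $\sigma(\chi,1)$, and the idea of the
dimension count in Lemma~\ref{lem:universal}. No result of these papers is assumed.

Section 2 constructs the lattice and section 3 proves the formula. Sections 4 and 5 translate it into the terms in
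which Helm states his two theorems.

\section{Lattices in principal series}

Let $B=TN$ be the upper triangular Borel subgroup of $G$, and let $\Ind_B^G$ denote unnormalized smooth induction.
We regard characters of $G_F$ as characters of $F^\times$ by class field theory, so that $\omega$ becomes the absolute
value, and we write $\pi\otimes\eta$ for the twist of $\pi$ by $\eta\circ\det$. Set
$$H=\Hom_{\mathrm{cts}}(F^\times,k)=H^1(G_F,k).$$
This space has dimension two if $q\equiv1$ mod $p$, and dimension one otherwise.

Let $\St=C^\infty(\PP^1(F),k)/k$. It is standard~\cite{vig} that $\St$ has one absolutely irreducible generic
constituent $\pibar^{\gen}$ and at most one other constituent, which is a character.
(Indeed, $\St$ restricts to $B$ as $C_c^\infty(F)$. Over $\overline k$, the Fourier transform identifies the
hyperplane of functions of integral zero with the irreducible Kirillov representation $C_c^\infty(F^\times)$.)

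Let $X$ be the set of nonzero row vectors in $F^2$. The group $G$ acts on functions on $X$ by $(gf)(v)=f(vg)$.
Say that a locally constant $f:X\to k$ has {\em degree} $\sigma\in H$ if
$$f(tv)=f(v)+\sigma(t)\qquad(t\in F^\times,\ v\in X).$$
Let $V$ be the space of functions that have a degree, modulo the constant functions. It is a smooth representation
of $G$, because $X/F^\times=\PP^1(F)$ is compact.

Define $s:X\to F^\times$ by $s(x,y)=x$ if $|x|\geq|y|$, and $s(x,y)=y$ otherwise. Then $s$ is continuous and
$s(tv)=ts(v)$. So the functions of degree $\sigma$ are exactly the $\sigma\circ s+u$ with
$u\in C^\infty(\PP^1(F),k)$, and we have an exact sequence
\begin{equation} \label{eq:V}
0\longrightarrow\St\longrightarrow V\stackrel{\deg}{\longrightarrow}H\longrightarrow0
\end{equation}
in which $G$ acts trivially on $H$. For a subspace $U$ of $H$, let $V(U)$ be its preimage in $V$.
These constructions commute with finite extensions of $k$.

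\begin{lemma} \label{lem:AIG}
No nonzero vector of $V$ is fixed by $\SL_2(F)$. Each $V(U)$ is essentially AIG, with socle $\pibar^{\gen}$.
\end{lemma}
\begin{proof}
If the class of $f$ is fixed, then $g\mapsto gf-f$ is a homomorphism $\SL_2(F)\to k$. It vanishes because $\SL_2(F)$
is perfect. As $\SL_2(F)$ is transitive on $X$, the function $f$ is constant. In particular no character of $G$ embeds
in $V$. By~\eqref{eq:V}, the constituents of $V$ are characters and one copy of $\pibar^{\gen}$, so the second
claim follows.
\end{proof}

Now suppose that $\OO$ has residue field $k$, and let $\chi:F^\times\to\OO^\times$ be a continuous character.
It is locally constant, since $\ell\neq p$. Let $I(\chi)$ be the image in $C^\infty(X,K)/K$ of the space of functions
with $f(tv)=\chi(t)f(v)$. Thus $I(1)$ is the Steinberg representation over $K$. For $\chi\neq1$ no nonzero constant
is homogeneous, and sending $f$ to the function $g\mapsto f((0,1)g)$ identifies $I(\chi)$ with
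$\Ind_B^G(1\otimes\chi)$.

Assume that $\chi\equiv1$ mod $\unif$. If $\chi\neq1$, let $n$ be maximal with $\chi\equiv1$ mod $\unif^n$, and let
$\sigma_\chi\in H$ be the reduction of $\unif^{-n}(\chi-1)$; it is nonzero. If $\chi=1$, put $\sigma_\chi=0$.
In both cases
\begin{equation} \label{eq:line}
k\sigma_\chi=\{a(\chi-1)\bmod\unif\;:\;a\in K\text{ and $a(\chi-1)$ is $\OO$-valued}\}.
\end{equation}

\begin{prop} \label{prop:lattice}
Let $L\subset I(\chi)$ be the set of classes that contain an $\OO$-valued function. Then $L$ is a $G$-stable lattice,
and $L/\unif L\cong V(k\sigma_\chi)$.
\end{prop}
\begin{proof}
Homogeneous functions are bounded, so $L$ spans $I(\chi)$. Since $L$ is the intersection of the $K$-vector space
$I(\chi)$ with $C^\infty(X,\OO)/\OO$, it is $G$-stable and $\unif$-adically separated, and $L/\unif L$ injects into
$C^\infty(X,k)/k$. We compute the image.

Let $f=a+h$ be homogeneous, where $a\in K$ and $h$ is $\OO$-valued. Then
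$$h(tv)-\chi(t)h(v)=a(\chi(t)-1).$$
So $a(\chi-1)$ is $\OO$-valued, and its reduction is the degree of $h$ mod $\unif$. By~\eqref{eq:line} the image lies
in $V(k\sigma_\chi)$.

Conversely, suppose that $a(\chi-1)$ is $\OO$-valued with reduction $\sigma$, and let $u\in C^\infty(\PP^1(F),\OO)$.
Then $f=(a+u)\cdot(\chi\circ s)$ is homogeneous, and $f-a$ is $\OO$-valued with reduction
$\sigma\circ s+\overline u$. Every element of $V(k\sigma_\chi)$ has this form.
\end{proof}

\section{$q\equiv\pm1$ mod $p$}

We use the Breuil--Schneider correspondence (\cite{BS}; \cite{EH}, section 4) with the same normalization
as~\cite{helm}. It commutes with twists and with extension of scalars, and for $\GL_2$ it reads as follows.
\begin{itemize}
\item If $\rho\otimes K$ is absolutely irreducible, then $\pi(\rho)$ is cuspidal.
\item If $\rho\otimes K$ is a nonsplit extension of $\alpha$ by $\alpha\omega$ (the case of nonzero monodromy), then
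$\pi(\rho)$ is the twist of the Steinberg representation by $\alpha$.
\item For any other reducible $\rho\otimes K$, with constituents $\alpha$ and $\beta$, we have
$\pi(\rho)\cong\Ind_B^G(\alpha\otimes\beta\omega^{-1})$ for any ordering in which $\beta\neq\alpha\omega$.
\end{itemize}

The last two cases combine into one. If $\rho\otimes K$ is reducible, a stable line gives an exact sequence
\begin{equation} \label{eq:ext}
0\to\OO(\eta\chi\omega)\to\rho\to\OO(\eta)\to0
\end{equation}
for some characters $\eta$ and $\chi$. Call the sequence {\em good} unless $\chi=1$ and it splits over $K$.
A good sequence always exists, since in the excluded case the other stable line gives $\chi=\omega^{-2}$.
For any good sequence, $\pi(\rho)\cong I(\chi)\otimes\eta$. If also $\chi\equiv1$ mod $\unif$, then
Lemma~\ref{lem:AIG} and Proposition~\ref{prop:lattice}, applied over $k'$, give
\begin{equation} \label{eq:R}
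R(\rho)\cong V(k'\sigma_\chi)\otimes\etabar.
\end{equation}

\begin{lemma} \label{lem:twist}
If $q\equiv\pm1$ mod $p$, then $V\otimes\ombar\cong V$.
\end{lemma}
\begin{proof}
We may assume that $\ombar\neq1$, so that $H$ is a line. Apply~\eqref{eq:R} to $\rho=1\oplus\omega^3$ over the Witt
vectors $W(k)$, first with $(\eta,\chi)=(1,\omega^2)$ and then with $(\eta,\chi)=(\omega^3,\omega^{-4})$.
\end{proof}

Recall local Tate duality (\cite{serre}, II.5.2). For a finite $\OO[G_F]$-module $M$, put
$M^*=\Hom_\OO(M,K/\OO)(\omega)$. Then the cup product $H^1(G_F,M^*)\times H^1(G_F,M)\to K/\OO$ is a perfect pairing.
By passage to the limit, the same holds for $M$ finitely generated over $\OO$. In particular $H$ is dual to
$H^1(G_F,k(\ombar))$. For $c$ in the latter space, let $c^\perp\subseteq H$ be its annihilator.

\begin{lemma} \label{lem:tate}
Suppose that $\chi\equiv1$ mod $\unif$. A class $c\in H^1(G_F,k'(\ombar))$ lifts to $H^1(G_F,\OO(\chi\omega))$ if and only
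if $\sigma_\chi\cup c=0$.
\end{lemma}
\begin{proof}
By duality, the classes that lift form the annihilator of the kernel of
$$H^1(G_F,k')\to H^1(G_F,(K/\unif\OO)(\chi^{-1})).$$
This kernel consists of those coboundaries $a(\chi^{-1}-1)$ mod $\unif$, with $a\in K$, that take values in
$k'=\OO/\unif\OO$. Since $\chi^{-1}-1=-\chi^{-1}(\chi-1)$, it equals $k'\sigma_\chi$ by~\eqref{eq:line}.
\end{proof}

\begin{thm} \label{thm:main}
Suppose that $q\equiv\pm1$ mod $p$, where $p=2$ is allowed. If $0\to\ombar\to\rhobar\to1\to0$ is an extension with
class $c\in H^1(G_F,k(\ombar))$, then $\pibar(\rhobar)\cong V(c^\perp)$.
\end{thm}
\begin{proof}
{\em Step 1: $V(k\sigma)$ embeds in $\pibar(\rhobar)$ for every $\sigma\in c^\perp$.}
The group $\sigma(\OO_F^\times)$ is a quotient of $\FF_q^\times$, hence cyclic, so after scaling $\sigma$ we may assume
that it lies in $\FF_p$. Take $\OO=W(k)[\zeta]$ and $\unif=\zeta-1$, where $\zeta$ is a primitive $p$th root of unity.
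Fix a uniformizer $\unif_F$ of $F$ and define $\chi$ by
$$\chi(u)=\zeta^{\sigma(u)}\quad(u\in\OO_F^\times),\qquad\chi(\unif_F)=1+\unif[\sigma(\unif_F)],$$
where the brackets denote the Teichm\"uller lift. Then $\sigma_\chi=\sigma$, so $c$ lifts to
$H^1(G_F,\OO(\chi\omega))$ by Lemma~\ref{lem:tate}. If $\chi=1$ we can make the lifted class nontorsion, by adding $\unif$
times the Kummer class of $\unif_F$ if necessary. We obtain a lift $\rho$ of $\rhobar$ with a good
sequence~\eqref{eq:ext} in which $\eta=1$. By~\eqref{eq:R}, $R(\rho)\cong V(k\sigma)$, and this embeds in
$\pibar(\rhobar)$. Taking $\sigma=0$ shows that $\pibar(\rhobar)$ has socle $\pibar^{\gen}$.

{\em Step 2: $R(\rho)$ embeds in $V(c^\perp)\otimes_k k'$ for every lift $\rho$.}
It is enough to find a nonzero map. As $\Hom_G$ commutes with finite extension of scalars, we may enlarge $K$ and assume
that $\rho\otimes K$ is either absolutely irreducible or reducible.

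In the first case, each vector of $\pi(\rho)$ is killed by averaging over some compact open subgroup of $N$.
These subgroups are pro-$\ell$, so the same is true in every constituent of $R(\rho)$. Since $N$ acts trivially on
nongeneric irreducible representations of $G$, all these constituents are generic. Hence $R(\rho)$ is irreducible.
It embeds in $\pibar(\rhobar)\otimes_k k'$, so by Step 1 it is $\pibar^{\gen}\otimes_k k'$, which lies in
$V(c^\perp)\otimes_k k'$.

In the second case choose a good sequence~\eqref{eq:ext}. We have $\etabar\in\{1,\ombar\}$ and $\ombar^2=1$, so comparing
determinants gives $\chi\equiv1$ mod $\unif$. Thus~\eqref{eq:R} applies. If $\etabar=1$, the reduction of~\eqref{eq:ext} has
class in $(k')^\times c$, because an extension of characters determines its class up to a nonzero scalar.
Lemma~\ref{lem:tate} then gives $\sigma_\chi\cup c=0$, as required. If $\etabar\neq1$, then $\rhobar\otimes_k k'$ has the
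two distinct characters $1$ and $\ombar$ as quotients. So $c=0$ and $V(c^\perp)=V$, and Lemma~\ref{lem:twist} gives the
embedding.

{\em Step 3.} By Lemma~\ref{lem:AIG}, Step 2 and Theorem~\ref{thm:EH}(3), there is an embedding
$\pibar(\rhobar)\hookrightarrow V(c^\perp)$. For $\sigma\in c^\perp$, its composite with the embedding of Step 1 is a
nonzero multiple of the inclusion $V(k\sigma)\subseteq V(c^\perp)$, since such maps are unique up to scalars.
The $V(k\sigma)$ cover $V(c^\perp)$, so the embedding is onto.
\end{proof}

\section{$q\equiv-1$ mod $p$}

From now on $p$ is odd. Put $P=C^\infty(\PP^1(F),k)=\Ind_B^G1$ and $\nu=\ombar\circ\det$. When $q\equiv\pm1$ mod $p$, the
modulus character of $B$ is the restriction of $\nu$, so the smooth dual $P^\vee$ is $P\otimes\nu$. The constants in
$P\otimes\nu$ give, by duality, a surjection $\mu:P\to\nu$, and this is the only one up to scalars.

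Suppose that $q\equiv-1$ mod $p$. Helm states his result in terms of $W=\ker\mu$. By construction
$W^\vee\cong\St\otimes\nu$.

\begin{thm}[\cite{helm}, Theorem 2.3]
Suppose that $\rhobar^{\sss}\cong1\oplus\ombar$. Then $\pibar(\rhobar)$ is isomorphic to:
\begin{enumerate}
\item the pushout of $W^\vee$ and $W^\vee\otimes\nu$ along their socle $\pibar^{\gen}$, if $\rhobar$ is split;
\item $W^\vee\otimes\nu$, if $\rhobar$ is a nonsplit extension of $1$ by $\ombar$;
\item $W^\vee$, if $\rhobar$ is a nonsplit extension of $\ombar$ by $1$.
\end{enumerate}
\end{thm}
\begin{proof}
As $H$ is a line, in case (2) we have $c^\perp=0$, and Theorem~\ref{thm:main} gives $\St\cong W^\vee\otimes\nu$.
Case (3) is the twist of case (2) by $\ombar$; the conditions of Theorem~\ref{thm:EH} respect twists, since characters have
Teichm\"uller lifts.

In case (1), Theorem~\ref{thm:main} gives $V$. Since $\nu\neq1$, the map $\mu$ kills the constants, so
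$\St/\pibar^{\gen}\cong\nu$ and $V/\pibar^{\gen}$ has dimension two. By Lemma~\ref{lem:twist}, $V$ contains a copy of
$\St\otimes\nu$ as well as $\St$. Their images in $V/\pibar^{\gen}$ are lines with the distinct characters $1$ and $\nu$.
So these two subrepresentations span $V$ and meet in $\pibar^{\gen}$.
\end{proof}

\section{$q\equiv1$ mod $p$}

Here $\ombar$ and $\nu$ are trivial. Helm states his result in terms of the universal extension of $1_G$ by $\St$ and the
Jacquet functor $r_G^B$, which is now simply the functor of $N$-coinvariants. For
$\sigma\in H=\Ext^1_{G_F}(1,1)$, let $\phi(\sigma)\in\Ext^1_T(1_T,1_T)$ be the class of the homomorphism
$\diag(a,d)\mapsto\sigma(a/d)$.

\begin{lemma} \label{lem:universal}
The connecting map $H\to\Ext^1_G(1_G,\St)$ of~\eqref{eq:V} is bijective. Thus $V$ is the universal extension of $1_G$ by
$\St$, and the nonsplit extensions of $1_G$ by $\St$ are the $V(k\sigma)$ with $\sigma\neq0$.
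\end{lemma}
\begin{proof}
The map is injective because $V^G=0$, so we need only compare dimensions. The invariant functional $\mu$ gives the $q+1$
residue discs of $\PP^1(F)$ the same nonzero mass, and $q+1\neq0$ in $k$. Hence $P\cong1_G\oplus\St$. By Shapiro's lemma,
$\Ext^1_G(1_G,P)=\Hom_{\mathrm{cts}}(B,k)=H\oplus H$, while $\Ext^1_G(1_G,1_G)=\Hom_{\mathrm{cts}}(G,k)=H$.
\end{proof}

\begin{lemma} \label{lem:jacquet}
For $\sigma\neq0$, the module $r_G^BV(k\sigma)$ is the extension of $1_T$ by $1_T$ with class $\phi(\sigma)$.
\end{lemma}
\begin{proof}
Let $dx$ be the $k$-valued Haar measure on $F$ that gives $\OO_F$ mass $1$. As $q=1$ in $k$, every disc has mass $1$, and
$dx$ is invariant under affine maps. For $f$ of degree $\tau\in H$, put
$$\lambda(f)=\int_D\bigl(f(1,x)-f(0,1)\bigr)\,dx,$$
where $D$ is a sufficiently large disc about $0$. This does not depend on $D$. Indeed, the integrand equals $\tau(x)$ for
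large $|x|$, and the integral of $\tau$ over any $t\OO_F^\times$ is
$$\sum_{u^{q-1}=1}\tau(tu)=(q-1)\tau(t)+\tau(\pm1)=0.$$
For $b=\left(\begin{smallmatrix}a&y\\0&d\end{smallmatrix}\right)$ we have
$$(bf)(1,x)-(bf)(0,1)=f\bigl(1,(xd+y)/a\bigr)-f(0,1)+\tau(a/d),$$
and so $\lambda(bf)=\lambda(f)+\tau(a/d)$. On $\St=C_c^\infty(F)$ the functional $\lambda$ is the Haar integral, which
identifies $r_G^B\St$ with $k$. Therefore $(\lambda,\deg)$ identifies $r_G^BV(k\sigma)$ with $k\oplus k\sigma$, and the
formula for $\lambda(bf)$ shows that this extension has class $\phi(\sigma)$.
\end{proof}

\begin{thm}[\cite{helm}, Theorem 4.8]
Let $\rhobar$ be an extension of $1$ by $1$, with class $\sigma$. If $\sigma=0$, then $\pibar(\rhobar)$ is the universal
extension of $1_G$ by $\St$. If $\sigma\neq0$, then up to isomorphism exactly one nonsplit extension of $1_G$ by $\St$ has a
Jacquet module representing $\phi(\sigma)$, and $\pibar(\rhobar)$ is that extension.
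\end{thm}
\begin{proof}
If $\sigma=0$, Theorem~\ref{thm:main} gives $V$, which is universal by Lemma~\ref{lem:universal}. Suppose that
$\sigma\neq0$. The cup product on the plane $H$ is perfect and skew-symmetric, and $p$ is odd. So
$\sigma^\perp=k\sigma$ and $\pibar(\rhobar)\cong V(k\sigma)$. By Lemmas~\ref{lem:universal} and~\ref{lem:jacquet}, this is a
nonsplit extension with the required Jacquet module. Any nonsplit extension is some $V(k\tau)$, whose Jacquet module
determines the line $k\tau$. This gives the uniqueness.
\end{proof}

\end{document}
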